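\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\HS}{\mathrm{HS}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\title{On the eigenvectors of spiked random matrices at a discontinuous BBP transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

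\begin{abstract}
Consider a deformed GOE matrix or a reweighted Wishart matrix with a rank one spike. When the limiting density vanishes faster than linearly at the edge, the overlap of the spike with the top eigenvector jumps at the critical value. We find the limit laws in the critical window. They confirm the finite size scaling hypothesis of Bocchi, Biroli, Cammarota and Ricci-Tersenghi in distribution, and disprove the power law predicted for the scaling function of the overlap. We also find a second, larger critical scale. Up to that scale a single eigenvector keeps the whole overlap, although it is no longer the top one. Beyond it, the overlap spreads according to a Cauchy law. The results apply to spectral estimators for phase retrieval.
\end{abstract}

\section{Introduction and results}

\subsection{Introduction}

Let $h_1,h_2,\dots$ be i.i.d.\ bounded real random variables, called the weights, whose law $\mu$ satisfies $\max\operatorname{supp}\mu=1$. Let $\theta\ge0$, and consider the following two random symmetric matrices.

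\medskip
\noindent\underline{Model I} (deformed GOE). For a fixed $\sigma>0$,
\begin{equation}
M=\diag(h_1,\dots,h_N)+\sigma W+\theta uu^T .
\end{equation}
Here $W$ is a GOE matrix with $\E W_{ij}^2=(1+\delta_{ij})/N$, the vector $u$ is uniform on the unit sphere of $\R^N$, and $(h_i)$, $W$, $u$ are independent.

\medskip
\noindent\underline{Model II} (reweighted Wishart). For a unit vector $u\in\R^{N+1}$,
\begin{equation}
M=\frac1n\sum_{i=1}^n h_i\,\mathbf x_i\mathbf x_i^T+\theta uu^T,\qquad q:=\frac Nn,
\end{equation}
where the $\mathbf x_i$ are independent standard Gaussian vectors. The weight $h_i$ may depend on $s_i:=u^T\mathbf x_i$. We only assume that the pairs $(h_i,s_i)$ are i.i.d., with a law not depending on $N$, and are independent of the projections of the $\mathbf x_i$ on $u^\perp$. For $\theta=0$, this is the matrix behind spectral estimators in single index models \cite{LL,MM}.

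\medskip
In both models, let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $M$, let $\psi_j$ be orthonormal eigenvectors, and call
\[
o_j:=(u^T\psi_j)^2
\]
the \underline{overlaps}. For constant weights one has the transition of Baik, Ben Arous and P\'ech\'e \cite{BBP,Pe}. The limit of $o_1$ is a continuous function of $\theta$ which vanishes up to a critical value $\theta_c$, and the critical window has width $N^{-1/3}$; see also \cite{BV,BW}.

The situation changes if $\mu$ has a density vanishing like $(1-x)^{a-1}$ with $a>2$, and $\sigma$ is small or $q$ is large. The limiting spectral density then vanishes with the same exponent. Without a spike, any fixed number of top eigenvalues follow the largest weights. This was proved for deformed Wigner matrices by Lee and Schnelli \cite{LS}, and for sample covariance matrices by Kwak, Lee and Park \cite{KLP}. With a spike, the formula of Benaych-Georges and Nadakuditi \cite{BGN} for the limit of $o_1$ tends to a number $m^2>0$ as $\theta\downarrow\theta_c$. Thus the transition is discontinuous; see \cite{PB}.

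Bocchi, Biroli, Cammarota and Ricci-Tersenghi \cite{BBCR} proposed a finite size theory of this transition for Model I, and for Model II with $h_i$ independent of $s_i$. Their hypothesis is that for $\theta=\theta_c+tN^{-1/a}$ the laws of the rescaled top eigenvalue and of $o_1$ depend asymptotically only on $t$, and that
\begin{equation}\label{eq:pred}
\E\,|u^T\psi_1|\approx \mathcal G(t),\qquad \mathcal G(t)\asymp|t|^{-a/2}\quad\text{as }t\to-\infty
\end{equation}
(see \cite[Section V]{BBCR}). They support it by simulations and, for the location of the outlier in Model~I, by an argument based on \cite{LS}. Annesi, Bocchi and Cammarota \cite{ABC} found such transitions for the Hessian of a neural network at initialization. There the edge is exponentially flat, and the observed threshold lies well below the limiting one.

In this paper we determine the behavior of the eigenvalues and the overlaps near a discontinuous transition. The spike turns out to behave like one more weight, placed at an explicit point $\omega_N$. This has two consequences.

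\begin{itemize}
\item The scaling hypothesis holds in distribution, and $o_1$ converges to a random variable with the two values $0$ and $m^2$. The scaling function is $\mathcal G(t)=me^{-c|t|^a}$ for $t\le0$, so the power law in \eqref{eq:pred} is false. See Theorem~\ref{thm:power}(a).

\item The informative eigenvector does not disappear when it stops being the top one. It keeps the overlap $m^2$ as long as $\theta_c-\theta\ll N^{-1/(2a-2)}$, while a power of $N$ other eigenvalues may lie above it. This second scale is sharp. See Theorem~\ref{thm:power}(b),(c) and Theorem~\ref{thm:main}.
\end{itemize}

Subsections~\ref{sec:assump} and~\ref{sec:crit} contain the assumptions and the definition of $\omega_N$. The results for power law edges are in Subsection~\ref{sec:power}. General edges, and an example from phase retrieval, are in Subsection~\ref{sec:general}.

For spectral estimators, the formulas of Lu and Li \cite{LL} and of Mondelli and Montanari \cite{MM} are derived under a condition which forces $\E(1-h_1)^{-2}=\infty$, and so excludes the present regime. For recent results on multi-index models at fixed sampling ratio, see \cite{KMP}. Discontinuous transitions caused by eigenvalue crossings in Euclidean random matrices are studied in \cite{CV}.

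\subsection{Assumptions on the weights}\label{sec:assump}

In Model I we set $n=N$, $q=1$ and $s_i=0$. We write $(h,s)$ for a copy of $(h_1,s_1)$. The parameters $\theta$ and $q$ may depend on $N$. We assume that they converge, and that the limit $q_\infty$ of $q$ is positive. The first assumption is:
\begin{equation}\label{eq:A1}
\begin{minipage}{0.85\textwidth}
on some interval $(1-\epsilon,\infty)$, the measures $\E[s^{2j};\,h\in dx]$, $j=0,1,2$, have densities $p_j$ with H\"older continuous derivatives.
\end{minipage}
\end{equation}
Note that $p_j$ and $p_j'$ vanish on $[1,\infty)$. We write $p:=p_0$ for the density of $\mu$, and $\bar p:=p_0+p_2$. Thus $\bar p=p$ in Model I, and $\bar p=4p$ in Model II if $h$ is independent of $s$. The density $a(1-x)^{a-1}$ on $[0,1]$ used in \cite{BBCR} satisfies \eqref{eq:A1} for every $a>2$.

For $\Im\omega>0$, define
\begin{align}
\text{Model I:}\quad&\Phi(\omega):=\omega+\sigma^2\gf(\omega),&&\Lambda(\omega):=\frac1{\gf(\omega)}-\theta,\qquad \gf(\omega):=\E\frac1{\omega-h},\\
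\text{Model II:}\quad&\Phi(\omega):=q\omega+\E\frac{\omega h}{\omega-h},&&\Lambda(\omega):=\Phi(\omega)-\theta-\E\frac{\omega hs^2}{\omega-h}.
\end{align}
These functions depend on $N$ only through $\theta$ and $q$, and we denote their limits by $\Phi_\infty$ and $\Lambda_\infty$. By \eqref{eq:A1} and the Plemelj--Privalov theorem, they extend as $C^1$ functions to $\{\Re\omega\ge1-\epsilon_0,\ \Im\omega\ge0\}$ for some $\epsilon_0>0$. Values at real points always refer to this extension.

Set $w(x):=\sigma^2$ in Model I and $w(x):=x^2$ in Model II. In both models, $\Phi(\omega)$ equals $q\omega+\E[w(h)/(\omega-h)]$ plus a real constant. In particular $\Im\Phi(x)=-\pi w(x)p(x)$. The second assumption is
\begin{equation}\label{eq:A2}
\Phi_\infty'(1)=q_\infty-\E\frac{w(h)}{(1-h)^2}>0 .
\end{equation}
This is the condition for a superlinear edge in \cite{LS,KLP,BBCR}. Both assumptions are in force throughout.

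\subsection{Critical value and position of the spike}\label{sec:crit}

We have $\Lambda'(x)>\Phi'(x)\ge\Phi'(1)$ for $x\ge1$. Indeed, $\Lambda'\ge1>\Phi'$ in Model I by Jensen's inequality, and $\Lambda'(x)-\Phi'(x)=\E[h^2s^2/(x-h)^2]$ in Model II. After decreasing $\epsilon_0$, both $\Re\Phi'$ and $\Re\Lambda'$ are therefore bounded below by a positive constant on $[1-\epsilon_0,\infty)$, for all large $N$.

\begin{defn}
The model is \underline{subcritical}, \underline{critical} or \underline{supercritical} according as $\Lambda_\infty(1)$ is positive, zero or negative. In the last two cases, the \underline{position of the spike} is the unique zero $\omega_N$ of $\Re\Lambda$ in $[1-\epsilon_0,\infty)$, which exists for large $N$.
\end{defn}

The point $\omega_N$ converges to the zero $\omega_*\ge1$ of $\Lambda_\infty$. The critical case is $\omega_*=1$, and then $\omega_N$ may lie on either side of $1$. Let $\cN(x):=\#\{i\le n:h_i>x\}$, and set
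\begin{equation}\label{eq:defs}
E_N:=\Re\Phi(\omega_N),\qquad k_N:=1+\cN(\omega_N),\qquad m^2:=\frac{\Phi_\infty'(\omega_*)}{\Lambda_\infty'(\omega_*)}\in(0,1).
\end{equation}
We also need the width
\begin{equation}\label{eq:Gamma}
\Gamma_N:=m^2\Im\Lambda(\omega_N)-\Im\Phi(\omega_N)=
\begin{cases}
\pi p(\omega_N)\big(\sigma^2+m^2|\gf(\omega_N)|^{-2}\big),&\text{Model I,}\\[2pt]
\pi\omega_N^2\big((1-m^2)p_0(\omega_N)+m^2p_1(\omega_N)\big),&\text{Model II.}
\end{cases}
\end{equation}
Since $p_1\le\bar p$, it satisfies $cp(\omega_N)\le\Gamma_N\le C\bar p(\omega_N)$ for constants $c,C>0$.

Fix any sequence $\epsilon_N\to0$ with $\sqrt N\epsilon_N\to\infty$. The eigenvalues near the edge, and the largest of their overlaps, are described by
\[
\cE:=\{j:\lambda_j\ge E_N-\epsilon_N\},\qquad o_{\max}:=\max_{j\in\cE}o_j,
\]
with $o_{\max}=0$ if $\cE$ is empty. Limits of random variables are in probability unless otherwise stated. We use $O_P$ and $o_P$ in the usual sense, and `w.h.p.' means `with probability tending to one'.

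\subsection{Statement of results: power law edges}\label{sec:power}

In this subsection, consider Model I, or Model II with $h$ independent of $s$. Then $\Lambda(1)=\theta_c-\theta$, where $\theta_c:=1/\gf(1)$ in Model I and $\theta_c:=q$ in Model II. Suppose that
\begin{equation}\label{eq:power}
p(1-x)\sim aAx^{a-1}\quad\text{as }x\downarrow0,\qquad a>2,\quad A>0 .
\end{equation}
Set $\kappa:=A/(q_\infty\Phi_\infty'(1)^a)$. Let $\xi_1>\xi_2>\cdots$ be the Poisson process on $(-\infty,0)$ with, on average, $\kappa x^a$ points in $(-x,0)$.

\begin{thm}[power law edge]\label{thm:power}
Under \eqref{eq:power}, we have the following as $N\to\infty$.
\begin{enumerate}[label=(\alph*)]
\item Let $\theta=\theta_c+tN^{-1/a}$ with $t\in\R$ fixed. For each $J$, the pairs $\big(N^{1/a}(\lambda_j-\Phi(1)),\,o_j\big)$, $j\le J$, converge jointly in distribution to the first $J$ of the pairs
\[
(m^2t,m^2),\quad(\xi_1,0),\quad(\xi_2,0),\ \dots,
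\]
arranged in decreasing order of the first coordinate. In particular, with $t_-:=\max(-t,0)$,
\begin{equation}\label{eq:scaling}
\lim_{N\to\infty}\E\,|u^T\psi_1|=m\exp\big(-\kappa m^{2a}\,t_-^a\big).
\end{equation}
\item Let $\theta=\theta_c-\delta$ with $N^{-1/a}\ll\delta\ll N^{-1/(2a-2)}$. Then $o_{k_N}\to m^2$ and $k_N/(N\delta^a)\to\kappa m^{2a}$.
\item Let $\theta=\theta_c-\delta$ with $N^{-1/(2a-2)}\ll\delta\ll1$. Then $o_{\max}\to0$.
\end{enumerate}
\end{thm}

For the Wishart matrix simulated in \cite{BBCR}, where $a=3$, $A=1$ and $q=5$, the limit \eqref{eq:scaling} is $\sqrt{4/5}\,e^{-t_-^3/625}$.

\subsection{Statement of results: general edges}\label{sec:general}

We return to the general Models I and II. The next theorem is the main result.

\begin{thm}[critical case]\label{thm:main}
Suppose that the model is critical.
\begin{enumerate}[label=(\alph*)]
\item If $\sqrt N\,\bar p(\omega_N)\to0$, then
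\[
\lambda_{k_N}=E_N+O_P(N^{-1/2}),\qquad o_{k_N}\to m^2,\qquad\sum_{j\in\cE,\ j\ne k_N}o_j\to0 .
\]
In particular, $o_1=m^2\,1_{\{\max_ih_i\le\omega_N\}}+o_P(1)$.
\item If $\sqrt N\,\bar p(\omega_N)$ is bounded, then $1/o_{\max}=O_P(1)$.
\item If $\sqrt N\,p(\omega_N)^2/\bar p(\omega_N)\to\infty$, then $o_{\max}\to0$, and for all $\alpha<\beta$,
\begin{equation}\label{eq:BW}
\sum_{j:\ \alpha\le(\lambda_j-E_N)/\Gamma_N\le\beta}o_j\ \to\ \frac{m^2}{\pi}\int_\alpha^\beta\frac{dx}{1+x^2}.
\end{equation}
\end{enumerate}
Consequently, if $\bar p\le Cp$ near $1$, then $o_{\max}\to0$ if and only if $\sqrt N\,p(\omega_N)\to\infty$.
\end{thm}

The profile \eqref{eq:BW} is the Breit--Wigner shape, familiar for a level embedded in a continuum \cite{Fr}. For completeness we also record the non-critical cases. For an independent additive spike, part (b) of the next theorem is the formula of \cite{BGN}.

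\begin{thm}[non-critical cases]\label{thm:noncrit}
\mbox{}
\begin{enumerate}[label=(\alph*)]
\item In the subcritical case, $\lambda_1\to\Phi_\infty(1)$ and $o_1\to0$.
\item In the supercritical case, $\lambda_1\to\Phi_\infty(\omega_*)$ and $o_1\to m^2$.
\end{enumerate}
\end{thm}

Noiseless phase retrieval gives an explicit example. In Model II take
\begin{equation}\label{eq:PR}
\theta=0,\qquad h=\frac{s^2-1}{s^2+b},\qquad b>0 .
\end{equation}
Weights of this form appear in \cite{MM}. The densities $p_j$ are smooth near $1$. As $x\uparrow1$, each of $p(x)$, $\bar p(x)$ and $\mu((x,1])$ is $\exp\big(-\frac{1+b+o(1)}{2(1-x)}\big)$. Since $h/(1-h)=(s^2-1)/(1+b)$, $\E(s^2-1)^2=2$ and $\E(s^2-1)^3=8$, we find
\[
\Lambda(1)=q-\frac2{1+b},\qquad\Phi'(1)=q-\frac2{(1+b)^2},\qquad\Lambda'(1)=q+\frac8{(1+b)^2}.
\]
The model is therefore critical when $n/N\to(1+b)/2$. In that case \eqref{eq:A2} holds and $m^2=b/(b+5)$. The same threshold is found in \cite{ABC} for an infinitely wide student network.

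\begin{cor}\label{cor:PR}
Consider \eqref{eq:PR} with
\[
\frac nN=\frac{1+b}2\Big(1-\frac{(b+5)t+o(1)}{\log N}\Big),\qquad t>0\text{ fixed.}
\]
If $t<\frac12$, then $o_1\to\frac b{b+5}$. If $\frac12<t<1$, then $o_1\to0$, but $o_{k_N}\to\frac b{b+5}$ with $k_N=N^{1-\frac1{2t}+o_P(1)}$. If $t>1$, then $o_{\max}\to0$.
\end{cor}

\begin{proof}
We have $1-\omega_N\sim\Lambda(1)/\Lambda'(1)\sim(1+b)t/\log N$. Hence $p(\omega_N)$, $\bar p(\omega_N)$ and $\mu((\omega_N,1])$ are all $N^{-1/(2t)+o(1)}$. The variable $k_N-1$ is binomial with mean $n\mu((\omega_N,1])$. Now apply Theorem~\ref{thm:main}(a) for $t<1$ and Theorem~\ref{thm:main}(c) for $t>1$.
\end{proof}

\begin{rmk}
Three related questions are not treated here. We prove convergence of the rescaled $\lambda_1$ in distribution, but not of its mean. We do not find the limit law of the overlaps when $\sqrt Np(\omega_N)$ has a finite positive limit. The Hessians of finite width in \cite{ABC} have unbounded weights, and are not covered.
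\end{rmk}

In Section~\ref{sec:outline} we state two estimates for the matrix without the spike and transfer them to $M$. The theorems are deduced in Sections~\ref{sec:isolated}, \ref{sec:dissolved} and~\ref{sec:noncrit}. The two estimates are proved in Section~\ref{sec:resolvent}.

\section{Outline of the proof}\label{sec:outline}

Let $D:=\diag(h_1,\dots,h_n)$. In Model I, set $H:=D+\sigma W$ and $\chi:=u$. In Model II, let $H$ be the compression of $M$ to $u^\perp\cong\R^N$, and let $\chi$ be the projection of $Mu$ on $u^\perp$. Then
\[
H=XDX^T,\qquad\chi=Xv,\qquad v_i:=h_is_i/\sqrt n,
\]
where $X$ is an $N\times n$ matrix of independent centered Gaussians of variance $1/n$, independent of the $(h_i,s_i)$. In both models, put $G(z):=(z-H)^{-1}$ and $Y(z):=\chi^TG(z)\chi$. The Sherman--Morrison formula and the Schur complement formula give
\begin{equation}\label{eq:F}
\sum_j\frac{o_j}{z-\lambda_j}=\frac1{F(z)},\qquad F(z):=\begin{cases}1/Y(z)-\theta,&\text{Model I,}\\ z-u^TMu-Y(z),&\text{Model II.}\end{cases}
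\end{equation}
Our aim is to show that $F(\Phi(\omega))$ is close to $\Lambda(\omega)$ down to the scale $N^{-1/2}$, and that the eigenvalues of $H$ are ordered like the weights. The first fact locates the overlap, and the second tells how many eigenvectors share it.

Let $\hat\Phi$ be defined like $\Phi$, with $\mu$ replaced by the empirical measure of $h_1,\dots,h_n$. Let $\epsilon_1>0$ be a small constant, fixed in Subsection~\ref{sec:random}. We call a deterministic sequence $\omega=x+iy$ \underline{admissible} if $x$ converges to a point of $[1,\infty)$, $0<y\to0$, and
\begin{equation}\label{eq:adm}
p(x)\le\epsilon_1y,\qquad N^{-1/2}\Big(1+\frac{\bar p(x)}y\Big)=o(y).
\end{equation}

\begin{prop}\label{prop:resolvent}
Let $\omega=x+iy$ be admissible, and let $z=\hat\Phi(\omega)$. Then $\Im z\ge cy$ w.h.p.\ for some $c>0$, and
\[
z=\Phi(\omega)+o_P(y),\qquad F(z)=\Lambda(\omega)+o_P(y),\qquad\|G(z)\|_{\HS}^2=O_P(N).
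\]
\end{prop}

\begin{prop}\label{prop:sep}
Let $x_N$ converge to a point of $[1,\infty)$, with $\sqrt Np(x_N)\to0$. Then there is a sequence $\eta_N\gg N^{-1/2}$ such that, w.h.p., $H$ has no eigenvalue within distance $\eta_N$ of $\Re\Phi(x_N)$, and has exactly $\cN(x_N)$ eigenvalues above this point.
\end{prop}

The next two lemmas are the corresponding statements for $M$.

\begin{lemma}\label{lem:count}
Let $x_N$ converge to a point of $[1,\infty)$. Suppose that $\sqrt N\bar p(x_N)\to0$ and $\sqrt N|\Re\Lambda(x_N)|\to\infty$. Then w.h.p.
\begin{equation}\label{eq:count}
\#\{j:\lambda_j>\Re\Phi(x_N)\}=\cN(x_N)+1_{\{\Re\Lambda(x_N)<0\}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $E=\Re\Phi(x_N)$, and choose $y$ with $N^{-1/2}\ll y\ll\min(\eta_N,|\Re\Lambda(x_N)|,1)$. Then $\bar p(x_N)=o(y)$, so $\omega=x_N+iy$ is admissible. Since $\Phi$ and $\Lambda$ are $C^1$, Proposition~\ref{prop:resolvent} gives
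\[
z=E+O_P(y),\qquad F(z)=\Re\Lambda(x_N)+O_P(y).
\]
By \eqref{eq:F}, $\Im Y(z)=O_P(y)$. In Model I, $Y(z)$ also converges to a positive constant.

By Proposition~\ref{prop:sep}, w.h.p.\ every eigenvalue $\lambda$ of $H$ satisfies $|E-\lambda|\ge|z-\lambda|/2$. The resolvent identity then gives
\[
|Y(E)-Y(z)|\le2|z-E|\,\|G(z)\chi\|^2=2|z-E|\,\frac{|\Im Y(z)|}{\Im z}=O_P(y).
\]
Hence w.h.p.\ $F(E)$ has the sign of $\Re\Lambda(x_N)$, and $Y(E)>0$ in Model I. The ratio $\det(E-M)/\det(E-H)$ equals $Y(E)F(E)$ in Model I and $F(E)$ in Model II, so it has this sign as well. By interlacing, $M$ has either as many eigenvalues above $E$ as $H$, or one more. The second alternative holds exactly when the ratio is negative. Proposition~\ref{prop:sep} now gives \eqref{eq:count}.
\end{proof}

\begin{lemma}\label{lem:profile}
Suppose that the model is critical or supercritical. Let $0<y_N\to0$ satisfy
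\[
N^{-1/2}\big(1+\bar p(\omega_N)/y_N\big)=o(y_N),\qquad\Gamma_N/y_N\to\gamma\in[0,\infty).
\]
Then $\nu_N:=\sum_jo_j\delta_{(\lambda_j-E_N)/y_N}$ converges vaguely, in probability, to $m^2\frac{\gamma\,dx}{\pi(x^2+\gamma^2)}$ if $\gamma>0$, and to $m^2\delta_0$ if $\gamma=0$.
\end{lemma}

\begin{proof}
Note that $p(\omega_N)\le C\Gamma_N=O(y_N)$. For $\tau>0$, let $\omega=\omega_N+iy$, where
\[
y\,\Phi_\infty'(\omega_*)=\tau y_N-\Im\Phi(\omega_N).
\]
Then $y\asymp y_N$, and $\omega$ is admissible if $\tau$ exceeds a constant $\tau_0$. We expand $\Phi$ and $\Lambda$ at $\omega_N$ in Proposition~\ref{prop:resolvent}, and use $\Re\Lambda(\omega_N)=0$. This gives $z=E_N+i\tau y_N+o_P(y_N)$ and
\[
m^2F(z)=i\big(m^2\Im\Lambda(\omega_N)+y\Phi_\infty'(\omega_*)\big)+o_P(y_N)=i(\tau y_N+\Gamma_N)+o_P(y_N).
\]
Let $S_N(\zeta):=\int(\zeta-x)^{-1}d\nu_N(x)$ and $\zeta_N:=(z-E_N)/y_N$. Then $\zeta_N\to i\tau$, and by \eqref{eq:F}, $S_N(\zeta_N)=y_N/F(z)\to m^2/(i\tau+i\gamma)$. When $\zeta_N$ is close to $i\tau$,
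\[
|S_N(i\tau)-S_N(\zeta_N)|\le2|\zeta_N-i\tau|\,\frac{|\Im S_N(\zeta_N)|}{\Im\zeta_N}.
\]
Thus $S_N(i\tau)\to m^2/(i\tau+i\gamma)$ for each $\tau>\tau_0$. Every subsequence has a further subsequence along which this holds almost surely for all rational $\tau>\tau_0$. If Herglotz functions converge on a set with an accumulation point in the upper half plane, then they converge locally uniformly and their measures converge vaguely. Applied to $-S_N$, this proves the lemma, because $m^2/(\zeta+i\gamma)$ is the Stieltjes transform of the stated limit.
\end{proof}

We shall also use the following bound in the critical case:
\begin{equation}\label{eq:total}
\sum_{j\in\cE}o_j\le m^2+o_P(1).
\end{equation}
To prove it, apply Lemma~\ref{lem:count} at a fixed $x>1$. It shows that $\lambda_1\le\Phi(x)$ w.h.p. Since $E_N\to\Phi_\infty(1)$, there is a deterministic $y_N\to0$ with $\lambda_1\le E_N+y_N$ w.h.p. We may enlarge $y_N$ so that $y_N\ge\epsilon_N+\sqrt{\bar p(\omega_N)}$. Then Lemma~\ref{lem:profile} applies with $\gamma=0$, and the sum in \eqref{eq:total} is w.h.p.\ at most $\nu_N([-1,1])$.

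\section{When $\sqrt N\,\bar p(\omega_N)\to0$}\label{sec:isolated}

\subsection{Proof of Theorem~\ref{thm:main}(a)}\label{sec:maina}

The derivatives $p'$ and $\bar p'$ are continuous and vanish on $[1,\infty)$. Hence, for $y=KN^{-1/2}$ with $K$ fixed,
\begin{equation}\label{eq:slow}
\sqrt N\sup_{|x-\omega_N|\le y}\bar p(x)\to0,\qquad n\,\mu([\omega_N-y,\omega_N+y])\to0 .
\end{equation}
By a diagonal argument, \eqref{eq:slow} still holds if $\sqrt Ny\to\infty$ slowly enough. Take such a $y$, and set $x_\pm=\omega_N\pm y$. Then $\pm\Re\Lambda(x_\pm)\ge cy$, and w.h.p.\ $\cN(x_-)=\cN(x_+)=k_N-1$. By Lemma~\ref{lem:count}, w.h.p.\ the interval
\[
I=\big(\Re\Phi(x_-),\Re\Phi(x_+)\big]
\]
contains exactly one eigenvalue of $M$, namely $\lambda_{k_N}$. The endpoints of $I$ are $E_N\pm y(\Phi_\infty'(\omega_*)+o(1))$. Lemma~\ref{lem:profile}, with $y_N=y$ and $\gamma=0$, therefore gives $o_{k_N}\to m^2$. Since $\sqrt Ny$ may diverge arbitrarily slowly, $\lambda_{k_N}-E_N=O_P(N^{-1/2})$.

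In particular $k_N\in\cE$ w.h.p., and the claim about the other overlaps follows from \eqref{eq:total}. Finally, $1\in\cE$ w.h.p., and $k_N=1$ exactly when $\max_ih_i\le\omega_N$. \qed

\subsection{Proof of Theorem~\ref{thm:power}(a) and (b)}

Since $\Lambda(1)=\theta_c-\theta\to0$, the model is critical, and
\begin{equation}\label{eq:omega}
\omega_N-1=\frac{\theta-\theta_c}{\Lambda_\infty'(1)}\,(1+o(1)).
\end{equation}

Let $\theta=\theta_c+tN^{-1/a}$. For $\tau\ne m^2t$, define $x_\tau$ by $\Re\Phi(x_\tau)=\Phi(1)+\tau N^{-1/a}$. Then
\[
N^{1/a}(x_\tau-1)\to\frac\tau{\Phi_\infty'(1)},\qquad N^{1/a}(\omega_N-1)\to\frac{m^2t}{\Phi_\infty'(1)},\qquad N^{1/a}\Re\Lambda(x_\tau)\to\frac{\tau}{m^2}-t .
\]
At $x_\tau$ and at $\omega_N$ we have $\sqrt N\bar p=O(N^{1/a-1/2})\to0$. So Lemma~\ref{lem:count} and Theorem~\ref{thm:main}(a) apply. In particular, w.h.p.,
\[
\#\{j:N^{1/a}(\lambda_j-\Phi(1))>\tau\}=\cN(x_\tau)+1_{\{m^2t>\tau\}}.
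\]
By \eqref{eq:power}, $n\mu((x_\tau,\infty))\to\kappa\tau_-^a$ and $n\mu((\omega_N,\infty))\to\kappa(m^2t_-)^a$. By the Poisson limit theorem, finitely many of the counts $\cN(x_\tau)$, together with $k_N-1$, converge jointly in distribution to the counts $\#\{j:\xi_j>\tau\}$ and $\#\{j:\xi_j>m^2t\}$. This is the joint convergence of the first $J$ rescaled eigenvalues and of $k_N$.

Take $\epsilon_N\gg N^{-1/a}$, so that $1,\dots,J\in\cE$ w.h.p. Theorem~\ref{thm:main}(a) gives $o_j=m^21_{\{j=k_N\}}+o_P(1)$ for $j\le J$. This proves the first claim of (a). Formula \eqref{eq:scaling} follows by bounded convergence, since $\Prob(k_N=1)\to e^{-\kappa(m^2t_-)^a}$.

In (b), \eqref{eq:omega} gives $\sqrt N\bar p(\omega_N)\asymp\sqrt N\delta^{a-1}\to0$, so $o_{k_N}\to m^2$. The variable $k_N-1$ is binomial with mean $(1+o(1))\kappa m^{2a}N\delta^a\to\infty$, which gives the asymptotics of $k_N$. \qed

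\section{When $\sqrt N\,\bar p(\omega_N)$ does not tend to zero}\label{sec:dissolved}

\subsection{Proof of Theorem~\ref{thm:main}(b)}

Let $N^{-1/2}\ll y\le\epsilon_N$ and $I=[E_N-y,E_N+y]$. Since $\bar p(\omega_N)=o(y)$, Lemma~\ref{lem:profile} applies with $\gamma=0$. Thus the overlaps of the eigenvalues in $I$ add up to $m^2+o_P(1)$.

Next apply Proposition~\ref{prop:resolvent} to $\omega_N+iy$. W.h.p.\ all points of $I$ are within distance $Cy$ of $z$. Hence $H$ has at most $C^2y^2\|G(z)\|_{\HS}^2=O_P(Ny^2)$ eigenvalues in $I$, and by interlacing $M$ has at most one more. It follows that $1/o_{\max}=O_P(Ny^2)$. Since $Ny^2$ may diverge arbitrarily slowly, $1/o_{\max}=O_P(1)$. \qed

\subsection{Proof of Theorem~\ref{thm:main}(c) and Theorem~\ref{thm:power}(c)}

We have $\Gamma_N\to0$. Since $\Gamma_N\ge cp(\omega_N)$ and $\bar p\ge p$,
\[
\frac1{\sqrt N\,\Gamma_N}\Big(1+\frac{\bar p(\omega_N)}{\Gamma_N}\Big)\le\frac{C\,\bar p(\omega_N)}{\sqrt N\,p(\omega_N)^2}\to0 .
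\]
So Lemma~\ref{lem:profile} applies with $y_N=\Gamma_N$ and $\gamma=1$. This is \eqref{eq:BW}.

To bound $o_{\max}$ we may enlarge $\epsilon_N$ so that $\epsilon_N\gg\Gamma_N$. Fix $L>0$. The Cauchy law has no atoms, so the largest overlap among the eigenvalues with $|\lambda_j-E_N|\le L\Gamma_N$ tends to zero. By \eqref{eq:BW} and \eqref{eq:total}, the remaining overlaps with $j\in\cE$ add up to at most $m^2(1-\frac2\pi\arctan L)+o_P(1)$. Letting $L\to\infty$ gives $o_{\max}\to0$.

The last sentence of Theorem~\ref{thm:main} follows from (c), and from (b) applied along subsequences. In Theorem~\ref{thm:power}(c), $\bar p$ is a multiple of $p$, and \eqref{eq:omega} gives $\sqrt Np(\omega_N)\asymp\sqrt N\delta^{a-1}\to\infty$. Hence $o_{\max}\to0$. \qed

\section{When $\Lambda_\infty(1)\ne0$}\label{sec:noncrit}

We prove Theorem~\ref{thm:noncrit}. In the supercritical case, $\bar p$ vanishes near $\omega_*$ and $k_N=1$ for large $N$. The first paragraph of Subsection~\ref{sec:maina} applies unchanged, and proves (b).

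Consider the subcritical case. Lemma~\ref{lem:count} with $x_N=1$ shows that $\lambda_1\le\Phi(1)$ w.h.p. For the lower bound, fix $J>0$ and choose $x_N<1$ with $n\mu((x_N,1])=J$. Then $x_N\to1$, so $\ell_N:=\sup_{[x_N,1]}|p'|\to0$. Integrating the bound $p(x)\ge p(x_N)-\ell_N(x-x_N)$ gives $\mu((x_N,1])\ge p(x_N)^2/(2\ell_N)$. Hence $Np(x_N)^2\le2qJ\ell_N\to0$. By Proposition~\ref{prop:sep} and interlacing,
\[
\Prob\big(\lambda_1>\Re\Phi(x_N)\big)\ge\Prob(\cN(x_N)\ge1)-o(1)=1-e^{-J}-o(1).
\]
As $J$ is arbitrary, $\lambda_1\to\Phi_\infty(1)$.

Now choose $y\to0$ so slowly that $\sqrt Ny\to\infty$ and $|\lambda_1-\Phi(1)|\le y$ w.h.p. Apply Proposition~\ref{prop:resolvent} to $\omega=1+iy$. Then $F(z)\to\Lambda_\infty(1)>0$, and by \eqref{eq:F},
\[
o_1\le\frac{|z-\lambda_1|^2}{\Im z}\,\frac1{|F(z)|}=O_P(y).
\]
This proves (a). \qed

\section{Asymptotics of the resolvent and the eigenvalues of $H$}\label{sec:resolvent}

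It remains to prove Propositions~\ref{prop:resolvent} and~\ref{prop:sep}. We use Gaussian integration by parts and the Poincar\'e inequality, in the manner of \cite{HT,PS}. Proposition~\ref{prop:sep} is an exact separation statement of the type proved in \cite{BS,CDFF} for gaps of order one, also by a deformation argument. Here the gaps may be only slightly longer than $N^{-1/2}$.

\subsection{Fixed weights}

In this subsection the $(h_i,s_i)$ are deterministic. We fix $c>0$, and assume that $|h_i|\le1/c$ and $c\le q\le1/c$. The constants $C$, $K$ and $\varepsilon$ depend only on $c$ and $\sigma$. Set
\[
S(\omega):=\frac1n\sum_i\frac{w(h_i)}{|\omega-h_i|^2},\qquad T(\omega):=1+\frac1n\sum_i\frac{1+s_i^4}{|\omega-h_i|^2},\qquad d(\omega):=\min_i|\omega-h_i| .
\]
We have
\begin{equation}\label{eq:diff}
\frac{\hat\Phi(\omega')-\hat\Phi(\omega)}{\omega'-\omega}=q-\frac1n\sum_i\frac{w(h_i)}{(\omega'-h_i)(\omega-h_i)},\qquad\Im\hat\Phi(\omega)=(q-S(\omega))\Im\omega .
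\end{equation}
We call $\omega$ \underline{$c$-stable} if $c\le\Re\omega\le1/c$ and $S(\omega)\le q-c$.

Let $g:=\frac1N\Tr G(z)$ and $\bar g:=\E g$. Define
\begin{align*}
\text{Model I:}\quad&\varpi(z):=z-\sigma^2\bar g(z),&&\hat Y(\omega):=\frac1N\sum_i\frac1{\omega-h_i},\\
\text{Model II:}\quad&\varpi(z):=\frac1{q\,\bar g(z)},&&\hat Y(\omega):=\sum_i\frac{v_i^2}{\omega-h_i}.
\end{align*}

The Poincar\'e inequality for a function $f$ of $W$ or of $X$ reads $\Var f\le CN^{-1}\E\|\nabla f\|^2$. In Model II, powers of $\|X\|$ will appear inside expectations. We have $\Prob(\|X\|>C+t)\le e^{-N(1+t^2)/C}$ for $t\ge0$, and we always have $\|G\|\le\sqrt N$ below. So the event $\|X\|>C$ contributes an exponentially small error, and we bound these powers by constants without further comment.

\begin{lemma}\label{lem:local}
Let $\omega$ be $c$-stable with $KN^{-1/2}\le\Im\omega\le1$, where $K$ is large enough, and let $z=\hat\Phi(\omega)$. Then
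\[
|\varpi(z)-\omega|\le\frac C{Nd(\omega)},\qquad\E\|G(z)\|_{\HS}^2\le CN,\qquad\E|Y(z)-\hat Y(\omega)|\le\frac{C\,T(\omega)}{\sqrt N}.
\]
\end{lemma}

\begin{proof}
Write $\omega=x+iy$, $\eta=\Im z$, $\varpi=\varpi(z)$ and $d=d(\omega)\ge y$. Increasing $y$ preserves stability, and $cy\le\eta\le qy$ by \eqref{eq:diff}. Fix $\varepsilon\in(0,\frac12)$ such that $q-(q-c)/(1-\varepsilon)\ge c/2$.

By the Cauchy--Schwarz inequality and stability, $z=q\omega+O(1)$. For large $y$ we also have $\varpi=z/q+O(1)$. In Model I this follows from $|\bar g|\le1/\eta$, and in Model II from $|z\bar g-1|\le\E\|H\|/\eta$. Hence there is a constant $y_1\ge1$ such that
\begin{equation}\label{eq:boot}
|\varpi-\omega|\le\varepsilon y
\end{equation}
holds at $y=y_1$.

\emph{Step 1.} We show that, for $KN^{-1/2}\le y\le y_1$, the bound \eqref{eq:boot} implies the first two claims. Assume \eqref{eq:boot}. Then $|\varpi-h_i|\ge(1-\varepsilon)|\omega-h_i|$, $c/2\le|\varpi|\le C$ and $\Im\varpi\le C\eta$. By the definition of $\varpi$, $|\Im\bar g|\le C\eta$. This is the second claim, since $\E\|G\|_{\HS}^2=N|\Im\bar g|/\eta$. We next prove that
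\begin{equation}\label{eq:approx}
|z-\hat\Phi(\varpi)|\le\frac C{Nd}.
\end{equation}

In Model I, integration by parts gives $\E[WG]=\sigma\E[gG+N^{-1}G^2]$. Insert this in $(z-D-\sigma W)G=1$, multiply by $R=(\varpi-D)^{-1}$ and take the trace. We obtain
\[
z-\hat\Phi(\varpi)=\sigma^2\Big(\bar g-\frac1N\Tr R\Big)=\frac{\sigma^4}N\,\E\Big[(g-\bar g)\Tr RG+\frac1N\Tr RG^2\Big].
\]
For a deterministic matrix $B$, the Poincar\'e inequality gives
\[
\Var\Tr BG\le CN^{-1}\E\|GBG\|_{\HS}^2\le C\|B\|^2\eta^{-2}.
\]
Use this for $B=1$ and for $B=R$, where $\|R\|\le2/d$. It follows that $|z-\hat\Phi(\varpi)|\le\frac C{Nd}\big(\frac1{N\eta^2}+1\big)$, which is \eqref{eq:approx}.

In Model II, let $Q=X^TGX$. Integration by parts in the $i$th column of $X$ gives
\[
\E Q_{ii}=q\bar g+h_i\,\E\big[qgQ_{ii}+n^{-1}(X^TG^2X)_{ii}\big].
\]
Recall that $q\bar g=1/\varpi$. Given numbers $\delta_i$, let $B$ be the diagonal matrix with entries $\varpi h_i\delta_i/(\varpi-h_i)$. Then
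\begin{equation}\label{eq:Q}
\sum_i\delta_i\Big(\E Q_{ii}-\frac1{\varpi-h_i}\Big)=\E\Big[q(g-\bar g)\Tr BQ+\frac1n\Tr BX^TG^2X\Big]=O(\|B\|).
\end{equation}
To see the last bound, note that the gradients of $\Tr G$ and $\Tr BQ$ in $X$ are $2G^2XD$ and $2GXB+2GXBX^TGXD$. Thus $\Var\Tr G\le C\eta^{-2}$ and $\Var\Tr BQ\le C\|B\|^2\eta^{-2}$. The first term in \eqref{eq:Q} is therefore at most $C\|B\|/(N\eta^2)$, and the second is at most $C\|B\|$. Now take $\delta_i=h_i/n$, so that $\|B\|\le C/(Nd)$. Since $\sum_ih_iQ_{ii}=\Tr HG=N(zg-1)$, the left side of \eqref{eq:Q} equals $(z-\hat\Phi(\varpi))/\varpi$. This gives \eqref{eq:approx}.

By \eqref{eq:diff} and the choice of $\varepsilon$, we have $|z-\hat\Phi(\varpi)|\ge\frac c2|\varpi-\omega|$. So \eqref{eq:approx} implies the first claim.

\emph{Step 2.} If $K$ is large, Step 1 improves \eqref{eq:boot} to $|\varpi-\omega|\le C/(Ny)\le\varepsilon y/2$. Since $\varpi-\omega$ is continuous in $y$, the bound \eqref{eq:boot} propagates from $y_1$ down to $KN^{-1/2}$. The first two claims follow.

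\emph{Step 3.} We prove the third claim. In Model I, averaging over $u$ gives $\E|Y-g|^2\le CN^{-2}\E\|G\|_{\HS}^2\le C/N$. Moreover $\Var g\le C/(N\eta)^2$, and $\bar g-\hat Y(\omega)=(\omega-\varpi)/\sigma^2$. These three bounds give the claim.

In Model II, $Y=v^TQv$. Changing the sign of a column of $X$ does not change $H$, so $\E Q$ is diagonal. Apply \eqref{eq:Q} with $\delta_i=v_i^2$. Then
\[
\|B\|\le\frac Cn\max_i\frac{s_i^2}{|\omega-h_i|}\le C\sqrt{T/N},\qquad T=T(\omega)\ge1 .
\]
Also $|\hat Y(\varpi)-\hat Y(\omega)|\le CT|\varpi-\omega|$. Hence $|\E Y-\hat Y(\omega)|\le CT/\sqrt N$. Since $|\Im\hat Y(\omega)|\le CTy$, it follows that $|\Im\E Y|\le CT\eta$.

The gradient of $Y$ in $X$ is $2\phi(v+DX^T\phi)^T$, where $\phi=G\chi$. We have $\|\phi\|^2=|\Im Y|/\eta$ and $\|v\|^2\le CT$. Therefore
\[
\Var Y\le\frac CN\big(\|v\|^4+\E\|\phi\|^4\big)\le\frac{CT^2}N+\frac C{N\eta^2}\Var Y .
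\]
For large $K$ the last term can be absorbed on the left, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:gap}
Let $x\in\R$ be $c$-stable, let $d=d(x)$, and let $KN^{-1/2}\le\eta\le d/K$ with $K$ large enough. Then the expected number of eigenvalues of $H$ within distance $\eta$ of $E=\hat\Phi(x)$ is at most $C(\eta/d+N\eta^4/d^2)$.
\end{lemma}

\begin{proof}
For small $\varepsilon$, every point of the disc $|\omega-x|\le\varepsilon d$ is $\frac c2$-stable. On this disc $d(\omega)\ge d/2$ and $|\hat\Phi'(\omega)-\hat\Phi'(x)|\le c/2$, while $\hat\Phi'(x)=q-S(x)\ge c$. Hence $\hat\Phi$ has an analytic inverse $\omega(z)$ on $|z-E|<c\varepsilon d/2$. The inverse is real on the real axis, and $|\omega'|\le2/c$.

Set $\hat g(z)=(z-\omega(z))/\sigma^2$ in Model I and $\hat g(z)=1/(q\omega(z))$ in Model II. Then $|\hat g'|\le C$, so $\hat g'''=O(d^{-2})$ on the disc of half the radius. Since $\hat g$ is real on the real axis,
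\[
\Im\hat g(E+2i\eta)-2\Im\hat g(E+i\eta)=O(\eta^3/d^2).
\]
At both points $\Im\omega(z)\asymp\eta$ by \eqref{eq:diff}, and Lemma~\ref{lem:local} gives $\bar g-\hat g=O(1/(Nd))$. On the other hand, summing over the eigenvalues $\lambda$ of $H$,
\[
\Im g(E+2i\eta)-2\Im g(E+i\eta)=\frac1N\sum_\lambda\frac{6\eta^3}{((\lambda-E)^2+\eta^2)((\lambda-E)^2+4\eta^2)}.
\]
Every term is positive, and each eigenvalue with $|\lambda-E|\le\eta$ contributes at least $3/(5N\eta)$. Taking expectations proves the lemma.
\end{proof}

\begin{lemma}\label{lem:exact}
Let $r_N\to0$ and $\beta_N\to0$ be sequences with $\sqrt Nr_N\to\infty$, and set $\eta=N^{-1/2}(\sqrt Nr_N)^{1/3}$. Suppose that $x\in\R$ is $c$-stable, $d(x)\ge r_N$ and $k:=\cN(x)\le\beta_NN$. Then w.h.p., uniformly over such data, $H$ has no eigenvalue within distance $\eta$ of $\hat\Phi(x)$, and has exactly $k$ eigenvalues above $\hat\Phi(x)$.
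\end{lemma}

\begin{proof}
We deform the weights, for $0\le t\le1$, as follows.
\begin{itemize}
\item In Model I, $h_i(t)=h_i+5\sigma t$ if $h_i>x$, and $h_i(t)=h_i-5\sigma t$ otherwise.
\item In Model II, $h_i(t)=h_i+xt$ if $h_i>x$, and $h_i(t)=(1-t)h_i$ otherwise.
\end{itemize}
Along the path no term of $S(x)$ increases, the weights stay bounded, and $d(x)\ge r_N$ for large $N$. Let $H(t)$ be the corresponding matrix, with eigenvalues $\ell_1(t)\ge\ell_2(t)\ge\cdots$, and let $E(t)$ be the corresponding value of $\hat\Phi(x)$. By Lemma~\ref{lem:gap},
\begin{equation}\label{eq:gapt}
\sup_t\,\Prob\big(\min_j|\ell_j(t)-E(t)|\le\eta\big)\le C(\sqrt Nr_N)^{-2/3}\to0 .
\end{equation}
Weyl's inequality and the Poincar\'e inequality give $\Var\ell_j(t)\le C/N=o(\eta^2)$, uniformly in $j$ and $t$. Together with \eqref{eq:gapt}, this forces $|\E\ell_j(t)-E(t)|>\eta/2$ for all $j$ and $t$, once $N$ is large. The function $\E\ell_j(t)-E(t)$ is continuous in $t$, so its sign is constant.

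We compute the sign at $t=1$. In Model I, $|h_i(1)-x|\ge5\sigma$, $|E(1)-x|\le\sigma/5$, and $\|\sigma W\|\le3\sigma$ w.h.p. In Model II, only $k=o(N)$ of the weights are nonzero, and these are at least $2x$. The Gram matrix of the corresponding $k$ columns of $X$ is $q+o_P(1)$ in operator norm. Hence $\ell_k(1)\ge2qx-o_P(1)$ and $\ell_{k+1}(1)=0$, while $E(1)=qx+O(k/n)$. In both models, therefore, $\ell_k(1)>E(1)>\ell_{k+1}(1)$ w.h.p. (If $k=0$, the first inequality is omitted.)

By the variance bound, the sign is positive for $j=k$ and negative for $j=k+1$. Using the variance bound again at $t=0$, we get $\ell_k(0)>E(0)>\ell_{k+1}(0)$ w.h.p. With \eqref{eq:gapt}, this proves the lemma.
\end{proof}

\subsection{Random weights}\label{sec:random}

Let $\omega=x+iy$ be a deterministic sequence with $x\to x_*\in[1,\infty)$ and $0<y\to0$. The Stieltjes transforms of the measures in \eqref{eq:A1} are $C^1$ up to the real axis near $x_*$. Taking imaginary parts and dividing by $y$, we find
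\begin{equation}\label{eq:ET}
\E\,|\omega-h|^{-2}\le C\Big(1+\frac{p(x)}y\Big),\qquad\E\,T(\omega)\le C\Big(1+\frac{\bar p(x)}y\Big).
\end{equation}
Suppose in addition that $p(x)\le\epsilon_1y$ and $\sqrt Ny\to\infty$. The difference $\hat\Phi(\omega)-\Phi(\omega)$ is an average of $n$ centered i.i.d.\ terms, whose variance is bounded by the first part of \eqref{eq:ET}. Hence
\begin{equation}\label{eq:Phihat}
\hat\Phi(\omega)=\Phi(\omega)+O_P(N^{-1/2}),\qquad q-S(\omega)=\frac{\Im\hat\Phi(\omega)}y=\Phi_\infty'(x_*)-\frac{\pi w(x)p(x)}y+o_P(1).
\end{equation}
We fix $\epsilon_1$ so small that $\pi\epsilon_1w\le\frac12\Phi_\infty'(1)$ on the support of $\mu$. Then $\omega$ is $c$-stable w.h.p., for some $c>0$.

\begin{proof}[Proof of Proposition~\ref{prop:resolvent}]
The statements about $z$ are contained in \eqref{eq:Phihat}. Condition on the $(h_i,s_i)$ and apply Lemma~\ref{lem:local}. This gives the bound on $\|G\|_{\HS}$. With \eqref{eq:ET} and \eqref{eq:adm}, it also gives $Y(z)=\hat Y(\omega)+o_P(y)$.

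In Model I, $\hat Y(\omega)=\gf(\omega)+O_P(N^{-1/2})$ by \eqref{eq:Phihat}, and $\gf(\omega)\to\gf(x_*)>0$. Hence $F(z)=\Lambda(\omega)+o_P(y)$. In Model II,
\[
u^TMu+\hat Y(\omega)=\theta+\frac1n\sum_i\frac{\omega h_is_i^2}{\omega-h_i}.
\]
The right side has mean $\Phi(\omega)-\Lambda(\omega)$, and variance at most $C\,\E T(\omega)/N=o(y^2)$. By \eqref{eq:F}, again $F(z)=\Lambda(\omega)+o_P(y)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sep}]
For small $r>0$,
\[
\Prob\big(d(x_N)<r\big)\le2nr\,p(x_N)+2nr^2\sup_{|x-x_N|\le r}|p'(x)| .
\]
The right side tends to zero for $r=KN^{-1/2}$ with $K$ fixed. So there is $r_N\to0$ with $\sqrt Nr_N\to\infty$ such that $d(x_N)\ge r_N$ w.h.p. Let $\eta$ be as in Lemma~\ref{lem:exact}, choose $y$ with $N^{-1/2}\ll y\ll\eta$, and put $\omega=x_N+iy$. Then \eqref{eq:Phihat} applies.

On the event $d(x_N)\ge r_N$ we have $S(x_N)\le(1+y^2/r_N^2)S(\omega)$. Hence $x_N$ is $\frac c2$-stable w.h.p. By \eqref{eq:diff}, we then have $|\hat\Phi(x_N)-\hat\Phi(\omega)|\le2qy$. Together with \eqref{eq:Phihat}, this shows that
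\[
\hat\Phi(x_N)=\Re\Phi(x_N)+O_P(y)=\Re\Phi(x_N)+o_P(\eta).
\]
Finally, $\cN(x_N)=o_P(N)$ because $\mu((x_N,\infty))\to0$. Lemma~\ref{lem:exact}, applied conditionally on the weights, now proves the proposition with $\eta_N=\eta/2$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{ABC} B.~L. Annesi, D.~Bocchi and C.~Cammarota. Overparametrization bends the landscape: BBP transitions at initialization in simple neural networks. arXiv:2510.18435.

\bibitem{BS} Z.~D. Bai and J.~W. Silverstein. Exact separation of eigenvalues of large dimensional sample covariance matrices. \emph{Ann. Probab.} 27, 1999.

\bibitem{BBP} J.~Baik, G.~Ben Arous and S.~P\'ech\'e. Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices. \emph{Ann. Probab.} 33, 2005.

\bibitem{BW} Z.~Bao and D.~Wang. Eigenvector distribution in the critical regime of BBP transition. \emph{Probab. Theory Related Fields} 182, 2022.

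\bibitem{BGN} F.~Benaych-Georges and R.~R. Nadakuditi. The eigenvalues and eigenvectors of finite, low rank perturbations of large random matrices. \emph{Adv. Math.} 227, 2011.

\bibitem{BV} A.~Bloemendal and B.~Vir\'ag. Limits of spiked random matrices I. \emph{Probab. Theory Related Fields} 156, 2013.

\bibitem{BBCR} D.~Bocchi, G.~Biroli, C.~Cammarota and F.~Ricci-Tersenghi. Discontinuous BBP transitions. arXiv:2604.27992.

\bibitem{CDFF} M.~Capitaine, C.~Donati-Martin, D.~F\'eral and M.~F\'evrier. Free convolution with a semicircular distribution and eigenvalues of spiked deformations of Wigner matrices. \emph{Electron. J. Probab.} 16, 2011.

\bibitem{CV} P.~Casaburi and P.~Vivo. Eigenvalue crossings and discontinuous BBP transitions in spiked Euclidean random matrices. arXiv:2611.15927.

\bibitem{Fr} K.~O. Friedrichs. On the perturbation of continuous spectra. \emph{Comm. Pure Appl. Math.} 1, 1948.

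\bibitem{HT} U.~Haagerup and S.~Thorbj{\o}rnsen. A new application of random matrices: $\mathrm{Ext}(C^*_{\mathrm{red}}(F_2))$ is not a group. \emph{Ann. of Math.} 162, 2005.

\bibitem{KMP} F.~Krzakala, P.~Mergny and V.~Piccolo. Spectral phase transitions in Gaussian multi-index models. arXiv:2608.12183.

\bibitem{KLP} J.~Kwak, J.~O. Lee and J.~Park. Extremal eigenvalues of sample covariance matrices with general population. \emph{Bernoulli} 27, 2021.

\bibitem{LS} J.~O. Lee and K.~Schnelli. Extremal eigenvalues and eigenvectors of deformed Wigner matrices. \emph{Probab. Theory Related Fields} 164, 2016.

\bibitem{LL} Y.~M. Lu and G.~Li. Phase transitions of spectral initialization for high-dimensional non-convex estimation. \emph{Inf. Inference} 9, 2020.

\bibitem{MM} M.~Mondelli and A.~Montanari. Fundamental limits of weak recovery with applications to phase retrieval. \emph{Found. Comput. Math.} 19, 2019.

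\bibitem{PS} L.~Pastur and M.~Shcherbina. \emph{Eigenvalue Distribution of Large Random Matrices}. American Mathematical Society, 2011.

\bibitem{Pe} S.~P\'ech\'e. The largest eigenvalue of small rank perturbations of Hermitian random matrices. \emph{Probab. Theory Related Fields} 134, 2006.

\bibitem{PB} M.~Potters and J.-P. Bouchaud. \emph{A First Course in Random Matrix Theory}. Cambridge University Press, 2020.

\end{thebibliography}

\end{document}
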